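\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,esint}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\title[The sharp gap bound for parabolic double phase problems]{The sharp gap bound for higher integrability in parabolic double phase problems, without regularity in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove higher integrability of the gradient for parabolic systems with growth $|Du|^p+a(x,t)|Du|^q$, $1<p\le q$. The coefficient $a$ is of class $\mathcal Z^\kappa$ in space (for instance, $\kappa$-H\"older) and only bounded and measurable in time. For solutions that are $\gamma$-H\"older in space, or bounded if $\gamma=0$, the gap condition is $q-p\le\kappa/(1-\gamma)$. This condition is sharp in every dimension and for all $p,\kappa,\gamma$, already for the homogeneous scalar model equation. If $q-p<\kappa$, boundedness can be replaced by a mild integrability condition.
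\end{abstract}
\maketitle

\section{Introduction and results}

Let $N,m\ge1$, let $\Omega\subset\R^N$ be bounded and open, and put $\Omega_T=\Omega\times(0,T)$. Let $1<p\le q<\infty$, $\kappa>0$, and
\[
H(z,s)=s^p+a(z)s^q,\qquad \widetilde H(z,s)=H(z,s)/s,\qquad \widetilde H(z,0)=0,\qquad z=(x,t).
\]
We assume that $a\ge0$ is bounded and measurable, and that it satisfies the $\mathcal Z^\kappa$ condition of \cite{BCFM} \emph{in space only}:
\begin{equation}\label{a}
a(x,t)\le c_a\big(a(y,t)+|x-y|^\kappa\big)\qquad\text{for a.e. $t$ and all }x,y\in\Omega .
\end{equation}
We study maps $u:\Omega_T\to\R^m$ solving
\begin{equation}\label{eq}
\partial_tu=\dv A(z,u,Du),
\end{equation}
where $A$ is a Carath\'eodory map with
\begin{equation}\label{str}
A(z,v,\xi):\xi\ge\nu H(z,|\xi|)-LH(z,f),\qquad
|A(z,v,\xi)|\le L\big(\widetilde H(z,|\xi|)+\widetilde H(z,f)\big).
\end{equation}
Here $\nu,L>0$, $f=f(z)\ge0$ and $H(\cdot,f)\in L^1_\loc$. By Young's inequality this includes a source $\dv(|F|^{p-2}F+a|F|^{q-2}F)$, with $f=|F|$. The homogeneous model equation is
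\begin{equation}\label{model}
\partial_tu=\dv\big(|Du|^{p-2}Du+a(z)|Du|^{q-2}Du\big).
\end{equation}
A \emph{weak solution} is a distributional solution in the natural energy class:
\[
u\in L^\infty_\loc(0,T;L^2_\loc(\Omega))\cap L^1_\loc(0,T;W^{1,1}_\loc(\Omega)),\qquad H(\cdot,|Du|)\in L^1_\loc(\Omega_T).
\]
\emph{Higher integrability} means that $H(\cdot,|Du|)\in L^{1+\eps}_\loc$ for some $\eps>0$. We write $Q_r=B_r(x_0)\times(t_0-r^2,t_0+r^2)$ for the balls of the parabolic metric $d\big((x,t),(y,t')\big)=\max\{|x-y|,|t-t'|^{1/2}\}$.

\subsection*{Previous results}
For H\"older continuous solutions, the best results known to us are the following two. Both concern homogeneous scalar equations with $p\ge2$.

\begin{itemize}
\item Sen and Siltakoski \cite{SS} prove higher integrability for $u\in C^{0,\gamma,\gamma/q}$ if $q-p\le q\kappa/(q-2\gamma)$. They assume that $a$ is of class $\mathcal Z^\kappa$ in the parabolic metric and almost monotone along a family of slanted lines. They ask whether their bound is sharp.
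\item Oh \cite{O1} reaches the elliptic bound $q-p\le\kappa/(1-\gamma)$ of \cite{BCM}. He assumes in addition that $q<p+1$, that $a\in C^{\kappa,\kappa/2}$ with $\kappa\le1$, and that $u\in C^{\gamma,\gamma/2}\cap L^q(0,T;W^{1,q})$. He leaves open whether $q<p+1$ can be removed and whether the result holds in the natural energy class.
\end{itemize}

Without H\"older continuity of $u$, and for $p\ge2$ and $a\in C^{\kappa,\kappa/2}$, the known ranges are $q-p\le2\kappa/(N+2)$ in general \cite{KKM}, $q-p\le s\kappa/(N+s)$ for $u\in L^\infty_tL^s_x$ \cite{KO1,KOS}, and $q-p\le\kappa$ for bounded solutions \cite{KO1,CGK,KOS}. The range $2N/(N+2)<p<2$ is treated in \cite{KS,KO2}, and generalized Orlicz growth in \cite{HO}. All of these results require some continuity in time of the growth function. In other directions, \cite{O2} gives gradient bounds for the model system with $a=a(t)$, and \cite{BDGL} treats standard $p$-growth with $p\le2N/(N+2)$.

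\subsection*{New results}
By \emph{data} we mean $N,m,p,q,\kappa,\nu,L,c_a,\|a\|_\infty$. Throughout,
\[
g=1+|Du|+f .
\]

\begin{theorem}\label{T1}
Let $\gamma\in[0,1)$ and
\begin{equation}\label{gap}
1<p\le q\le p+\frac{\kappa}{1-\gamma}.
\end{equation}
Assume \eqref{a} and \eqref{str}, and let $u$ be a weak solution of \eqref{eq} with
\begin{equation}\label{hol}
|u(x,t)-u(y,t)|\le K|x-y|^\gamma\qquad\text{for a.e. $t$ and a.e. }x,y\in\Omega .
\end{equation}
Put $\vartheta=\frac1{1-\gamma}-\frac{(2-p)_+}2$. There are $\eps_0,C>0$, depending only on the data, $\gamma$ and $K$, such that
\begin{equation}\label{est}
\iint_{Q_r}H(z,g)\,g^\eps\,dz\le Cr^{-\eps/\vartheta}\iint_{Q_{2r}}H(z,g)\,dz+C\iint_{Q_{2r}}H(z,f)\,f^\eps\,dz
\end{equation}
whenever $0<\eps\le\eps_0$, $r\le1$ and $Q_{2r}\Subset\Omega_T$. In particular, higher integrability holds if $H(\cdot,f)\in L^{1+\sigma}_\loc$ for some $\sigma>0$. If $f=0$, $p\ge2$, $r\le1$ and $Q_{3r}\subset\Omega_T$, then
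\begin{equation}\label{est2}
\fint_{Q_r}H(z,|Du|)^{1+\eps}\,dz\le C\,r^{-q(1-\gamma)(1+\eps)}\qquad\text{for }0<\eps\le\eps_0/q .
\end{equation}
\end{theorem}

If \eqref{hol} holds only locally, one applies the theorem on subcylinders.

\begin{theorem}[Sharpness]\label{T2}
Let $1<p<q$, $\kappa>0$, $\gamma\in[0,1)$ and $q-p>\kappa/(1-\gamma)$.
\begin{enumerate}
\item[(i)] For every $N\ge1$ there are a bounded continuous $a\ge0$ and a continuous scalar weak solution $u$ of \eqref{model} with the following properties. The function $a^{1/\kappa}$ is Lipschitz in $x$ uniformly in $t$, so \eqref{a} holds. The solution satisfies \eqref{hol}. Yet $H(\cdot,|Du|)\notin L^{1+\eps}_\loc(\Omega_T)$ for every $\eps>0$.
\item[(ii)] Suppose also that $(q-p)(N-1)>\kappa(p-1)$, which is automatic if $p\le N$. Then there is such an example with $u$ and $a$ independent of $t$, for the field $A(x,\xi)=(|\xi|^{p-2}+a(x)|\xi|^{q-2})\mathbf M(x)\xi$, where $\mathbf M$ is a measurable matrix with $|\mathbf M-I|\le1/2$.
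\end{enumerate}
\end{theorem}

\begin{theorem}[Unbounded solutions]\label{T3}
Let $1<p\le q<p+\kappa$, assume \eqref{a} and \eqref{str}, and let $u$ be a weak solution of \eqref{eq}. Suppose that for some $\sigma>0$ we have $H(\cdot,f)\in L^{1+\sigma}_\loc$ and
\begin{equation}\label{int}
H(\cdot,|u|)+|u|^2\in L^{1+\sigma}_\loc(\Omega_T).
\end{equation}
Then $H(\cdot,|Du|)\in L^{1+\eps}_\loc(\Omega_T)$, where $\eps>0$ depends only on the data and $\sigma$.
\end{theorem}

Theorem \ref{T1} needs no continuity or monotonicity in time, either of $a$ or of $u$. It covers systems, sources, all $p>1$ and all $\kappa>0$. The bound \eqref{gap} is strictly larger than that of \cite{SS} when $\gamma>0$ and $q>2$, and \eqref{est2} improves the power $r^{-(q-2\gamma)(1+\eps q/2)}$ obtained there. The theorem also settles both questions left open in \cite{O1}.

Theorem \ref{T2}(i) shows that \eqref{gap} cannot be enlarged for any value of the parameters. Part (ii) shows that, at least for $p\le N$, no assumption of regularity or monotonicity in time would allow a larger gap. We do not decide this last point outside the range of (ii).

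By the embedding $L^\infty_tL^s_x\cap L^p_tW^{1,p}_x\subset L^{p(N+s)/N}_\loc$ \cite[Ch.~I, \S3]{DiB}, condition \eqref{int} holds if $u\in L^\infty_tL^s_x$ and $\max\{q,2\}<p(N+s)/N$. The value $s=2$ is always available. So for $p\ge2$ and $\kappa\le1$, Theorem \ref{T3} enlarges the unconditional range $q-p\le2\kappa/(N+2)$ to
\[
q-p<\min\{\kappa,\,2p/N\}.
\]
Likewise it enlarges $q-p\le s\kappa/(N+s)$ to $q-p<\min\{\kappa,sp/N\}$. Theorem \ref{T3} is qualitative: it does not assert that one may take $\eps=\sigma$. Theorem \ref{T4} below extends both positive results to generalized Orlicz growth.

\subsection*{Method and credits}
We use level sets of $|Du|$ rather than of $H(z,|Du|)$. At level $\lambda$, the function $H(x,t,\lambda)$ is comparable to a function of $t$ alone on balls of radius $\lambda^{-1/(1-\gamma)}$. A change of the time variable removes this function, however rough it is. This is a variant of the intrinsic scaling of \cite{DiB,KL1}. At the same radius, \eqref{hol} says that the rescaled solution has bounded spatial oscillation. A linear truncation lemma then replaces the reverse H\"older inequalities and the distinction between phases.

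That lemma is a form of the parabolic Lipschitz truncation of \cite{KL2,DSSV}. The idea of proving energy identities by mollifying in space only comes from \cite{BGS}. The counterexamples are inspired by staircase laminates \cite{F} and by the fractal examples of \cite{FMM,BDS}.

\section{Preliminaries}

We prove Theorems \ref{T1} and \ref{T3} together.
\begin{itemize}
\item \emph{Case A} is the setting of Theorem \ref{T1}. Here we put $\beta=1/(1-\gamma)$. Note that $u$ is locally bounded, by \eqref{hol} and the $L^\infty_tL^2_x$ bound.
\item \emph{Case B} is the setting of Theorem \ref{T3}. Here we put $\beta=\max\{1/2,(q-p)/\kappa\}<1$.
\end{itemize}
In both cases $\kappa\beta\ge q-p$ and $\vartheta:=\beta-(2-p)_+/2>0$. Unless stated otherwise, constants $c,C>0$ depend only on the data, and on $\gamma,K$ in Case A.

We use only the following two properties of $H$, which hold with $L_0=1+c_a+\|a\|_\infty$.
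\begin{enumerate}
\item[(H1)] $L_0^{-1}\le H(z,1)\le L_0$, the function $H(z,s)/s^p$ is nondecreasing in $s$, and $H(z,s)/s^q$ is nonincreasing in $s$.
\item[(H2)] For a.e.\ $t$, we have $H(x,t,s)\le L_0H(y,t,s)$ whenever $s\ge1$ and $|x-y|\le s^{-\beta}$.
\end{enumerate}
Property (H2) follows from \eqref{a}, because $|x-y|^\kappa s^q\le s^{q-\kappa\beta}\le s^p$.

Put $G=A(z,u,Du)$ and $E=H(z,g)$. Then $E\in L^1_\loc$ and $E\ge L_0^{-1}$. From \eqref{str} and (H1),
\begin{equation}\label{G}
|G|\le C\,E/g,\qquad G:Du\ge cE-C\big(1+H(z,f)\big).
\end{equation}
For $\theta,\eta\in(0,1]$ and $s,s'\ge0$ we have the Young inequality
\begin{equation}\label{young}
\eta^{q-1}\widetilde H(z,s)\,s'\le\theta\eta^qH(z,s)+\theta^{1-q}H(z,s').
\end{equation}
This is clear if $s'\le\theta\eta s$. Otherwise $\widetilde H(z,s)\le(\theta\eta)^{1-q}\widetilde H(z,s')$ by (H1).

We also have a Jensen inequality: if $s\le\fint_{B_\delta(x)}g(y,t)\,dy$ and $s\le\delta^{-1/\beta}$, then
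\begin{equation}\label{jensen}
H(x,t,s)\le C\fint_{B_\delta(x)}E(y,t)\,dy .
\end{equation}
For $s<1$ this follows from $E\ge L_0^{-1}$. For $s\ge1$, note that $s/2\le\fint_{B_\delta(x)}g\one_{\{g>s/2\}}\,dy$. Multiply this by $\widetilde H(x,t,s)$, and use that $\widetilde H(x,t,s)\le L_0\widetilde H(y,t,s)\le C\widetilde H(y,t,g)$ where $g>s/2$.

\section{Energy identities}

\begin{lemma}\label{chain}
In Cases A and B, let $\Psi\in C^2(\R^m)$ have bounded second derivatives. Then for every Lipschitz $\zeta$ with compact support in $\Omega_T$,
\begin{equation}\label{ch}
\iint\Psi(u)\,\partial_t\zeta=\iint G:D\big(\zeta\,\nabla\Psi(u)\big).
\end{equation}
\end{lemma}

\begin{proof}
In this proof constants may depend on $\Psi$ and $\zeta$. First let $\Psi$ have compact support. Let the subscript $\delta$ denote convolution in $x$ with a standard even mollifier, with $\delta<1$ small. Near the support of $\zeta$ we have $\partial_tu_\delta=\dv G_\delta\in L^1$, so $u_\delta\in W^{1,1}$ there as a function of $(x,t)$. The Sobolev chain rule gives
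\begin{equation}\label{chd}
\iint\Psi(u_\delta)\partial_t\zeta=-\iint V^\delta\cdot\dv G_\delta=\iint G:Z^\delta,
\end{equation}
where $V^\delta=\zeta\nabla\Psi(u_\delta)$ and $Z^\delta=D(V^\delta)_\delta$. As $\delta\to0$, the left side converges to that of \eqref{ch}, and $Z^\delta\to D(\zeta\nabla\Psi(u))$ in $L^1$.

Since $|DV^\delta|\le C(1+|Du_\delta|)$, we have
\[
|Z^\delta(x,t)|\le C\fint_{B_{2\delta}(x)}g(y,t)\,dy .
\]
Putting the derivative on the outer mollifier instead, we get
\[
|Z^\delta(x,t)|\le C\delta^{-1}\osc_{B_\delta(x)}V^\delta(\cdot,t)\le C\delta^{-1/\beta}.
\]
Indeed, the oscillation is at most $C\delta^\gamma$ in Case A, and at most $C$ in Case B, where $\beta<1$.

Hence \eqref{jensen} applies with radius $2\delta$ and $s=|Z^\delta|/C$. Together with \eqref{G} and \eqref{young} it gives
\[
|G||Z^\delta|\le CE+CH(z,|Z^\delta|)\le CE+C\fint_{B_{2\delta}(x)}E(y,t)\,dy .
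\]
The right side converges in $L^1_\loc$, so $G:Z^\delta$ is uniformly integrable. Vitali's theorem lets us pass to the limit in \eqref{chd}.

For general $\Psi$, apply this to $\Psi_n=\Psi\,\chi(\cdot/n)$, where $\chi\in C_c^\infty(\R^m)$ equals $1$ near $0$. We have $|\nabla^j\Psi_n(y)|\le C(1+|y|)^{2-j}$ for $j=0,1,2$, uniformly in $n$. The functions $|u|^2$, $|G||Du|$ and $|G||u|\le CE+CH(z,|u|)$ are locally integrable, so dominated convergence applies.
\end{proof}

Call $(U,\Gamma,h)$ an \emph{energy triple} on a cylinder if $U$ is locally bounded, if $DU$, $\Gamma$, $h$ and $|\Gamma||DU|$ are locally integrable, and if in the sense of distributions
\begin{equation}\label{triple}
\partial_tU=\dv\Gamma+h,\qquad
\partial_t\tfrac12|U|^2=\dv(\Gamma^{\mathsf T}U)-\Gamma:DU+h\cdot U .
\end{equation}
Compactly supported Lipschitz test functions are admissible in \eqref{triple}. Fix $\Theta\in C_c^\infty(\R^m;\R^m)$ with $\Theta(y)=y$ for $|y|\le2$.

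\begin{lemma}\label{triples}
\begin{enumerate}
\item[(a)] In Case A, $(u,G,0)$ is an energy triple.
\item[(b)] In Case B, for each $k>0$ we obtain an energy triple by setting
\[
U=k\Theta(u/k),\qquad\Gamma=\nabla\Theta(u/k)\,G,\qquad h^j=-G:D\big[(\nabla\Theta^j)(u/k)\big].
\]
It satisfies $|U|\le Ck$, $|DU|\le C|Du|$, $|\Gamma|\le C|G|$ and $|h|\le Ck^{-1}E\one_{\{|u|>k\}}$. Moreover $DU=Du$ and $\Gamma=G$ where $|u|\le k$.
\item[(c)] Let $(U,\Gamma,h)$ be an energy triple on $B\times I$. Let $\theta\in C^1_c(B)$ with $\int\theta=1$, and put $\bar U(t)=\int U\theta\,dx$. Then $\bar U'=\int(h\theta-\Gamma D\theta)\,dx$, and $(U-\bar U,\Gamma,h-\bar U')$ is an energy triple.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use Lemma \ref{chain} with $\Psi(y)=|y|^2/2$. For (b), use it with $\Psi(y)=k\Theta^j(y/k)$ and with $\Psi(y)=k^2|\Theta(y/k)|^2/2$. For the latter choice, $G^{\mathsf T}\nabla\Psi(u)=\Gamma^{\mathsf T}U$ and $G:D(\nabla\Psi(u))=\Gamma:DU-h\cdot U$.

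In (c), the first identity in \eqref{triple} gives the formula for $\bar U'$, so $\bar U\in W^{1,1}_\loc(I)$. Approximating $\bar U$ by smooth functions in $W^{1,1}_\loc$, hence locally uniformly, we obtain
\[
\partial_t(\bar U\cdot U)=\bar U'\cdot U+\dv(\Gamma^{\mathsf T}\bar U)+h\cdot\bar U .
\]
Subtract this from the second identity in \eqref{triple} and add $\partial_t\frac12|\bar U|^2=\bar U'\cdot\bar U$.
\end{proof}

\section{A linear truncation lemma}

The next lemma does not involve $H$. Its constants depend only on $N$ and $m$.

\begin{lemma}\label{trunc}
Let $\ell>0$, and let $w,\Gamma,b$ be compactly supported on $\R^{N+1}$. Assume that $|w|\le\ell$, that $\mu:=|Dw|+|\Gamma|+|b|$ and $\Gamma:Dw$ are integrable, and that
\begin{equation}\label{glob}
\partial_tw=\dv\Gamma+b,\qquad\iint\Gamma:Dw=\iint b\cdot w .
\end{equation}
Then there is an open set $O$ such that $\mu\le\ell$ a.e.\ outside $O$ and
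\[
\ell^2|O|+\Big|\iint_O\Gamma:Dw\Big|\le C\ell\iint(\mu-\ell/2)_+ .
\]
\end{lemma}

\begin{proof}
Let $O$ be the union of all parabolic cylinders $Q$ with $\fint_Q\mu>\ell$. It is open and bounded, and $\mu\le\ell$ a.e.\ outside $O$ by Lebesgue's theorem. Each such $Q$ satisfies $\ell|Q|\le2\iint_Q(\mu-\ell/2)_+$. Vitali's covering lemma therefore gives $\ell|O|\le C\iint(\mu-\ell/2)_+$. It remains to show that $|\iint_O\Gamma:Dw|\le C\ell^2|O|$.

\emph{Step 1: mollification.} In this proof the subscript $\delta$ denotes convolution in $(x,t)$ with a standard parabolic mollifier supported in $Q_\delta(0)$. Then $\partial_tw_\delta=\dv\Gamma_\delta+b_\delta$ holds classically. We claim that every cylinder $Q_r$ that meets $O^c$ satisfies
\begin{equation}\label{good}
\fint_{Q_r}\mu_\delta\le C\ell,\qquad\fint_{Q_r}|w_\delta-(w_\delta)_{Q_r}|\le C\ell r .
\end{equation}
If $r\ge\delta$, then $\iint_{Q_r}\mu_\delta\le\iint_{Q_{2r}}\mu\le\ell|Q_{2r}|$. If $r<\delta$, then $\mu_\delta\le C\fint_{Q_{2\delta}}\mu\le C\ell$ on $Q_r$, where $Q_{2\delta}$ is concentric with $Q_r$. This proves the first bound. It also shows that $\mu_\delta\le C\ell$ on $O^c$.

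For $r>1$, the second bound follows from $|w_\delta|\le\ell$. For $r\le1$ it follows from the first bound and the parabolic Poincar\'e inequality
\[
\fint_{Q_r}|w_\delta-(w_\delta)_{Q_r}|\le Cr\fint_{Q_r}\big(|Dw_\delta|+|\Gamma_\delta|+r|b_\delta|\big).
\]
To see the latter, take $\theta\in C_c^\infty(B_r)$ with $\int\theta=1$ and $|\theta|+r|D\theta|\le Cr^{-N}$. Apply the spatial Poincar\'e inequality to $w_\delta-\int w_\delta\theta\,dx$, and use $\frac d{dt}\int w_\delta\theta\,dx=\int(b_\delta\theta-\Gamma_\delta D\theta)\,dx$.

\emph{Step 2: Whitney covering.} Take a parabolic Whitney covering $O=\bigcup_iQ^i$ with radii $r_i$, and a subordinate partition of unity (see e.g.\ \cite{DSSV}). They have the following standard properties.
\begin{itemize}
\item Each $Q^j$ meets at most $C$ of the $Q^i$, and these have radii comparable to $r_j$.
\item The cylinder of radius $Cr_j$ concentric with $Q^j$ contains these $Q^i$ and meets $O^c$.
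\item $0\le\psi_i\in C_c^\infty(Q^i)$, $\sum_i\psi_i=1$ on $O$, and $r_i|D\psi_i|+r_i^2|\partial_t\psi_i|\le C$.
\end{itemize}
Let $w_i$ be the mean of $w_\delta$ over $Q^i$. By \eqref{good},
\begin{equation}\label{wh}
\fint_{Q^j}\mu_\delta\le C\ell,\qquad\fint_{Q^j}|w_\delta-w_j|\le C\ell r_j,\qquad|w_i-w_j|\le C\ell r_j\ \text{ if }Q^i\cap Q^j\ne\emptyset .
\end{equation}
Multiplying the mollified equation by $\psi_i(w_\delta-w_i)$ gives $\iint\psi_i\Gamma_\delta:Dw_\delta=\iint X_i$, where
\[
X_i=\tfrac12|w_\delta-w_i|^2\partial_t\psi_i-(w_\delta-w_i)\cdot\Gamma_\delta D\psi_i+\psi_i\,b_\delta\cdot(w_\delta-w_i).
\]
For fixed $\delta$ we have $|w_\delta-w_i|\le C_\delta r_i$ on $Q^i$. So the $X_i$ are uniformly bounded, and we may sum over $i$ under the integral sign.

On $Q^j$ we have $\sum_i\partial_t\psi_i=0$ and $\sum_iD\psi_i=0$. Hence, on $Q^j$,
\[
\sum_iX_i=\sum_i\Big[\tfrac12\big(|w_\delta-w_i|^2-|w_\delta-w_j|^2\big)\partial_t\psi_i+(w_i-w_j)\cdot\Gamma_\delta D\psi_i+\psi_ib_\delta\cdot(w_\delta-w_i)\Big].
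\]
The difference of squares is at most $|w_i-w_j|\,(2|w_\delta-w_j|+|w_i-w_j|)$ in absolute value, and $|w_\delta-w_i|\le2\ell$. Therefore
\[
\Big|\sum_iX_i\Big|\le C\big(\ell r_j^{-1}|w_\delta-w_j|+\ell^2+\ell\mu_\delta\big)\qquad\text{on }Q^j .
\]
Integrating, using \eqref{wh} and summing over $j$, we find $|\iint_O\Gamma_\delta:Dw_\delta|\le C\ell^2|O|$, with $C$ independent of $\delta$.

\emph{Step 3: the limit $\delta\to0$.} By the mollified equation and \eqref{glob},
\[
\iint_{\R^{N+1}}\Gamma_\delta:Dw_\delta=\iint b_\delta\cdot w_\delta\longrightarrow\iint b\cdot w=\iint_{\R^{N+1}}\Gamma:Dw .
\]
On $O^c$ the functions $\Gamma_\delta:Dw_\delta$ are bounded by $C\ell^2$, vanish outside a fixed compact set, and converge in measure to $\Gamma:Dw$. So their integrals over $O^c$ converge too. Subtracting, we get $\iint_O\Gamma_\delta:Dw_\delta\to\iint_O\Gamma:Dw$.
\end{proof}

\section{The level set estimate}

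Let $\lambda\ge1$, $\rho=\lambda^{-\beta}$ and $k=\lambda\rho=\lambda^{1-\beta}$. Given a ball $B_\rho(x_*)\subset\Omega$ and a time $t_*$, define
\begin{equation}\label{clock}
\omega(t)=\fint_{B_\rho(x_*)}H(x,t,\lambda)\,dx,\qquad\tau(t)=k^{-2}\int_{t_*}^t\omega(t')\,dt',
\end{equation}
where $\omega=\lambda^p$ outside $(0,T)$. Since $L_0^{-1}\lambda^p\le\omega\le L_0\lambda^q$, the map $\tau$ is a bi-Lipschitz bijection of $\R$. Applying (H2) twice, through the centre $x_*$, gives
\begin{equation}\label{comp}
L_0^{-2}\omega(t)\le H(x,t,\lambda)\le L_0^2\,\omega(t)\qquad\text{for }x\in B_\rho(x_*)\text{ and a.e. }t\in(0,T).
\end{equation}
We call
\[
P=B_\rho(x_*)\times\{|\tau|<2\}\qquad\text{and}\qquad P'=B_{\rho/2}(x_*)\times\{|\tau|<1\}
\]
a \emph{$\lambda$-cylinder} and its \emph{core}. The time interval of $P$ has length at most $4L_0\lambda^{2-p-2\beta}$, so
\begin{equation}\label{diam}
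\operatorname{diam}_dP\le2\sqrt{L_0}\,\lambda^{-\vartheta}.
\end{equation}
Let $S_\lambda=\emptyset$ in Case A and $S_\lambda=\{|u|>\lambda^{1-\beta}\}$ in Case B. With $\delta_0=\min\{1,p-1\}$, put
\[
R_\lambda=E\,(\lambda/g)^{\delta_0}\one_{\{g>\lambda\}}+H(z,f)\one_{\{f>\lambda\}}+E\,\one_{S_\lambda}.
\]
Note that $R_\lambda\le3E$.

\begin{proposition}\label{level}
There are constants $M,C\ge1$ such that, for all $\lambda\ge1$ and all $\lambda$-cylinders $P\Subset\Omega_T$,
\[
\iint_{P'\cap\{g>M\lambda\}}E\,dz\le C\iint_PR_\lambda\,dz .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: change of variables.} Let $(U,\Gamma,h)$ be the triple of Lemma \ref{triples}(a) in Case A, and that of Lemma \ref{triples}(b) with $k=\lambda\rho$ in Case B. Use the coordinates $y=(x-x_*)/\rho$ and $\tau=\tau(t)$. They map $P$ and $P'$ onto $\hat P=B_1\times(-2,2)$ and $\hat P'=B_{1/2}\times(-1,1)$, and
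\begin{equation}\label{jac}
dy\,d\tau=\rho^{-N}k^{-2}\omega(t)\,dx\,dt .
\end{equation}
Regard the following as functions of $(y,\tau)$:
\[
\hat U=\frac Uk,\qquad\hat\Gamma=\frac{\lambda\Gamma}\omega,\qquad\hat h=\frac{kh}\omega,\qquad e=\frac E\omega,\qquad\hat R=\frac{R_\lambda}\omega .
\]
Then $D_y\hat U=D_xU/\lambda$. Changing variables in the weak form of \eqref{triple} shows that $(\hat U,\hat\Gamma,\hat h)$ is an energy triple on $\hat P$. No derivative of $\omega$ appears. We claim that
\begin{equation}\label{hat}
|D\hat U|+|\hat\Gamma|+|\hat h|\le C(1+\hat R),\qquad\hat\Gamma:D\hat U\ge ce-C(1+\hat R).
\end{equation}

By \eqref{G} and Lemma \ref{triples}, we have $|\hat h|\le Ce\one_{S_\lambda}\le C\hat R$, $|D\hat U|\le Cg/\lambda$ and $|\hat\Gamma|\le Ce\lambda/g$. Where $g\le\lambda$, the last two quantities are bounded, since $e\lambda/g\le H(z,\lambda)/\omega\le C$ by (H1) and \eqref{comp}. Where $g>\lambda$, the same two facts give $(g/\lambda)^p\le Ce$. Hence $g/\lambda\le Ce(\lambda/g)^{p-1}$, and both quantities are at most $C\hat R$. This proves the first inequality.

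On $S_\lambda$, the second inequality holds because $e+|\hat\Gamma||D\hat U|\le Ce\le C\hat R$. Outside $S_\lambda$ we have $\hat\Gamma:D\hat U=G:Du/\omega$. There it follows from \eqref{G}, because $1+H(z,f)\le C\omega+R_\lambda$.

\emph{Step 2: localization.} Fix $0\le\theta\in C_c^\infty(B_1)$ with $\int\theta=1$. Put $\bar U(\tau)=\int\hat U\theta\,dy$ and $V=\hat U-\bar U$. Then
\begin{equation}\label{Vb}
|V|\le C\qquad\text{on }\hat P .
\end{equation}
In Case A this follows from \eqref{hol}, because $k=\rho^\gamma$. In Case B it follows from $|U|\le Ck$. By Lemma \ref{triples}(c) and \eqref{hat}, $(V,\hat\Gamma,\hat h-\bar U')$ is an energy triple and $|\bar U'|\le C+C\int_{B_1}\hat R\,dy$.

Fix $\eta\in C_c^\infty(\hat P)$ with $0\le\eta\le1$ and $\eta=1$ on $\hat P'$. Put
\[
w=\eta V,\qquad b=\eta(\hat h-\bar U')-\hat\Gamma D\eta+V\partial_\tau\eta .
\]
Then $\partial_\tau w=\dv(\eta\hat\Gamma)+b$ on $\R^{N+1}$. Testing the second identity in \eqref{triple} for $V$ with $\eta^2$ gives
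\[
\iint\eta^2\hat\Gamma:DV=\iint\Big(|V|^2\eta\,\partial_\tau\eta-2\eta V\cdot\hat\Gamma D\eta+\eta^2(\hat h-\bar U')\cdot V\Big).
\]
Adding $\iint\eta V\cdot\hat\Gamma D\eta$ to both sides yields $\iint\eta\hat\Gamma:Dw=\iint b\cdot w$.

By \eqref{hat} and \eqref{Vb}, there is a constant $C_1$ such that $|w|\le C_1$ and
\[
\mu:=|Dw|+|\eta\hat\Gamma|+|b|\le C_1\Big(1+\hat R+\int_{B_1}\hat R(y',\tau)\,dy'\Big)\one_{\hat P}.
\]
Apply Lemma \ref{trunc} to $(w,\eta\hat\Gamma,b)$ with $\ell=2C_1$. We obtain an open set $O$ such that $|Dw|\le\ell$ a.e.\ outside $O$ and
\[
|O|+\Big|\iint_O\eta\hat\Gamma:Dw\Big|\le C\iint_{\hat P}\hat R .
\]

\emph{Step 3: conclusion.} By \eqref{hat} and \eqref{Vb},
\[
\eta\hat\Gamma:Dw=\eta^2\hat\Gamma:D\hat U+\eta V\cdot\hat\Gamma D\eta\ge c\eta^2e-C(1+\hat R)\one_{\hat P}.
\]
Therefore $\iint_{O\cap\hat P'}e\le C\iint_{\hat P}\hat R$.

Let $M=2(\ell+1)$. At almost every point of $\hat P'\setminus O$ with $g>M\lambda$ we have $e\le2^q\hat R$. This is clear on $S_\lambda$. Outside $S_\lambda$ we have $|Du|=\lambda|Dw|\le\ell\lambda$, so $1+|Du|<g/2$. Thus $f>g/2>\lambda$ and $E\le2^qH(z,f)$.

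Altogether $\iint_{\hat P'\cap\{g>M\lambda\}}e\le C\iint_{\hat P}\hat R$. By \eqref{jac}, this is the assertion.
\end{proof}

\section{Proofs of the positive results}

Let $r\le1$ and $Q_{2r}=Q_{2r}(z_0)\Subset\Omega_T$. Put $\zeta(z)=\min\{1,(3-2d(z,z_0)/r)_+\}$. This function equals $1$ on $Q_r$, vanishes outside $Q_{3r/2}$, and is $(2/r)$-Lipschitz for $d$. Let $\lambda\ge\lambda_0:=(8\sqrt{L_0}/r)^{1/\vartheta}$. By \eqref{diam}, every $\lambda$-cylinder has diameter at most $\frac r4(\lambda_0/\lambda)^\vartheta$.

Choose a maximal $\rho/2$-separated set $\{x_j\}$ in $B_{3r/2}(x_0)$. Let $\tau_j$ be the function \eqref{clock} for $x_*=x_j$ and $t_*=t_0$. The sets $B_\rho(x_j)\times\{|\tau_j-i|<2\}$, $i\in\mathbb Z$, are $\lambda$-cylinders. Keep those that meet $Q_{3r/2}$. They lie in $Q_{2r}$, their overlap is at most $C(N)$, and their cores cover $Q_{3r/2}$.

On each such cylinder $P$ we have $\sup_P\zeta\le\zeta+(\lambda_0/\lambda)^\vartheta$. Multiply Proposition \ref{level} by $\sup_P\zeta$ and sum over $P$. Since $R_\lambda\le3E$, we get
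\begin{equation}\label{sum}
\iint_{\{g>M\lambda\}}\zeta E\le C\iint\zeta R_\lambda+C\Big(\frac{\lambda_0}\lambda\Big)^\vartheta\iint_{Q_{2r}}E .
\end{equation}

Let $0<\eps\le\min\{1,\vartheta/2\}$, $n>\lambda_0$ and $g_n=\min\{g,n\}$. Integrate \eqref{sum} over $(\lambda_0,n)$ against $\eps\lambda^{\eps-1}d\lambda$. We use Fubini's theorem and the elementary bounds
\begin{gather*}
\int_{\lambda_0}^n\eps\lambda^{\eps-1}\one_{\{g>M\lambda\}}\,d\lambda\ge\frac{g_n^\eps}M-\lambda_0^\eps,\\
\int_0^{g_n}\eps\lambda^{\eps-1}\Big(\frac\lambda g\Big)^{\delta_0}d\lambda\le\frac\eps{\delta_0}g_n^\eps,\qquad
\int_{\lambda_0}^\infty\eps\lambda^{\eps-1}\Big(\frac{\lambda_0}\lambda\Big)^\vartheta d\lambda\le\lambda_0^\eps .
\end{gather*}
The result is
\[
\iint\zeta Eg_n^\eps\le C_2\,\eps\iint\zeta Eg_n^\eps+C\iint_{Q_{2r}}\big(\lambda_0^\eps E+H(z,f)f^\eps+Y_\eps\big),
\]
where $Y_\eps=0$ in Case A and $Y_\eps=E|u|^{\eps/(1-\beta)}$ in Case B. The first integral on the right is finite, so it can be absorbed if $\eps\le\eps_0:=\min\{1,\vartheta/2,1/(2C_2)\}$. Letting $n\to\infty$ gives
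\begin{equation}\label{master}
\iint_{Q_r}Eg^\eps\le C\iint_{Q_{2r}}\big(r^{-\eps/\vartheta}E+H(z,f)f^\eps+Y_\eps\big).
\end{equation}
Note also that, by (H1),
\begin{equation}\label{conv}
E^{1+\eps/q}\le CEg^\eps,\qquad H(z,f)f^\eps\le C\big(1+H(z,f)^{1+\eps/p}\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
In Case A, \eqref{master} is \eqref{est}. Higher integrability follows from \eqref{conv}.

For \eqref{est2}, take cutoff functions $\eta_1(x)$ and $\eta_2(t)$ with values in $[0,1]$ such that $\eta=\eta_1\eta_2\in C_c^\infty(Q_{3r})$, $\eta=1$ on $Q_{2r}$, and $r|D\eta|+r^2|\partial_t\eta|\le C$. Apply Lemma \ref{triples}(c) to $(u,G,0)$ with $\theta=\eta_1^q/\int\eta_1^q$. The function $V=u-\bar u$ satisfies $|V|\le Cr^\gamma$ on $Q_{3r}$.

Test the second identity in \eqref{triple} for $V$ with $\eta^q$. The term containing $\bar u'$ vanishes, because $\int\eta_1^qV\,dx=0$. By \eqref{G}, \eqref{young} and $q\ge2$,
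\[
\iint\eta^qE\le C\iint_{Q_{3r}}\Big(1+\frac{|V|^2}{r^2}+H\Big(z,\frac{|V|}r\Big)\Big)\le Cr^{-q(1-\gamma)}|Q_r| .
\]
Now use \eqref{est} and \eqref{conv} with $q\eps$ in place of $\eps$, and note that $1/\vartheta=1-\gamma$ for $p\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
It suffices to show that $E|u|^\alpha\in L^1_\loc$ for some $\alpha>0$ depending only on the data and $\sigma$. Indeed, the right side of \eqref{master} is then finite for $\eps=\min\{\eps_0,\alpha(1-\beta),p\sigma\}$, and \eqref{conv} gives the conclusion.

For $n\ge1$ let
\[
\varpi_n(y)=\Big(\frac{1+|y|^2}{1+|y|^2/n}\Big)^{\alpha/2}.
\]
This function is bounded and radially nondecreasing, and $|y||\nabla\varpi_n|\le\alpha\varpi_n$. Let $\Psi$ be the radial function with $\Psi(0)=0$ and $\nabla\Psi(y)=\varpi_n(y)y$. It has bounded second derivatives, and $0\le\Psi(y)\le\varpi_n(y)|y|^2$. If $\alpha$ is small in terms of the data, then \eqref{G} gives
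\[
G:D(\nabla\Psi(u))\ge\varpi_n(u)\big(G:Du-\alpha|G||Du|\big)\ge\varpi_n(u)\big(cE-C-CH(z,f)\big).
\]
Use Lemma \ref{chain} with the test function $\eta^q$, where $\eta\in C_c^\infty(\Omega_T)$ and $0\le\eta\le1$. Estimate the term containing $D\eta$ by \eqref{young} and absorb, which is allowed because $\varpi_n$ is bounded. We obtain
\[
\iint\eta^q\varpi_n(u)E\le C_\eta\iint_{\operatorname{supp}\eta}(1+|u|^2)^{\alpha/2}\big(1+H(z,f)+H(z,|u|)+|u|^2\big).
\]
If also $\alpha\le2\sigma/(1+\sigma)$, the right side is finite by H\"older's inequality. Let $n\to\infty$ and use monotone convergence.
\end{proof}

\begin{theorem}[Generalized Orlicz growth]\label{T4}
Let $H$ be any Carath\'eodory function that satisfies \textup{(H1)} with $1<p\le q<\infty$ and \textup{(H2)} with some $\beta>0$. Replace $\kappa,c_a,\|a\|_\infty$ by $L_0,\beta$ in the data.
\begin{enumerate}
\item[(a)] Theorem \ref{T1} holds with \eqref{a} and \eqref{gap} replaced by $\beta\le1/(1-\gamma)$.
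\item[(b)] Theorem \ref{T3} holds with \eqref{a} and $q<p+\kappa$ replaced by $\beta<1$.
\item[(c)] If $\beta\le2/(N+2)$ and $p>2N/(N+2)$, every weak solution satisfies \eqref{int} for some $\sigma>0$.
\end{enumerate}
\end{theorem}

Parts (b) and (c) together give higher integrability with no a priori assumption on $u$. They need neither the comparability in time nor the restriction $q<p+2\min\{p/N,1\}$ assumed in \cite{HO}. For example, they apply to $H=s^{p(x,t)}$ when $p(x,t)$ is bounded and measurable, log-H\"older in $x$ uniformly in $t$, and $\inf p>2N/(N+2)$.

\begin{proof}
Property (H2) persists when $\beta$ is increased, and the proofs above use only (H1) and (H2). This gives (a) and (b).

In (c), the parabolic embedding gives $u\in L^{p(N+2)/N}_\loc$, which takes care of $|u|^2$. For $H(\cdot,|u|)$, fix a compact set $\mathcal C\subset\Omega_T$. For a.e.\ $(x,t)\in\mathcal C$ and small $\delta$, the $L^\infty_tL^2_x$ bound and the Riesz potential estimate give
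\[
|u(x,t)|\le C\delta^{-N/2}+C\int_{B_\delta(x)}\frac{g(y,t)}{|x-y|^{N-1}}\,dy ,
\]
where constants may now depend on $u$ and $\mathcal C$. For large $k$ take $\delta=C_3k^{-2/N}$ and $s=c_3k^{1+2/N}$. Choose $C_3$ so large that the first term is at most $k/3$. Then choose $c_3$ so small that $\delta\le s^{-\beta}$ and that the set $\{g\le s\}$ contributes at most $k/3$ to the second term. Where $|u|>k$ it follows that
\[
s\le\frac C\delta\int_{B_\delta(x)}\frac{g\one_{\{g>s\}}}{|x-y|^{N-1}}\,dy,\qquad\text{hence}\qquad
H(x,t,s)\le\frac C\delta\int_{B_\delta(x)}\frac{E(y,t)}{|x-y|^{N-1}}\,dy ,
\]
as in the proof of \eqref{jensen}. Integrating gives $\iint_{\mathcal C\cap\{|u|>k\}}H(z,s)\le C$. By (H1),
\[
\iint_{\mathcal C\cap\{k<|u|\le2k\}}H(z,|u|)^{1+\sigma}\le Ck^{q\sigma-2p/N}.
\]
This is summable over dyadic $k$ if $q\sigma<2p/N$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

For (i) it suffices to treat $N=1$, since a solution depending only on $(x_1,t)$ is a solution in every dimension. We construct both examples together on $\R^n$. In case (i), $n=2$ and the variables are $(x_1,t)$. In case (ii), $n=N\ge2$ and there is no time variable. As before, $D$ and $\dv$ act in space only.

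By the hypotheses, we can fix $s\in(p,q)$ close to $p$, and a number $\beta$, such that
\begin{equation}\label{par}
\frac1{1-\gamma}<\beta<\frac{q-s}\kappa,\qquad\text{and in case (ii) also}\quad\beta>\frac{s-1}{N-1}.
\end{equation}
For $\Lambda\ge2$ put $\mu_1=\Lambda$ and $\mu_2=\dots=\mu_n=\Lambda^{(s-1)/(n-1)}$. Thus $\mu_1\cdots\mu_n=\Lambda^s$.

\begin{lemma}\label{block}
There are $c_0\in(0,1/2]$ and $C$ with the following property. For every $\Lambda\ge2$ there are a smooth function $v$ and a smooth field $W$ on $\R^n$ such that $\partial_tv=\dv W$ and:
\begin{enumerate}
\item[(1)] $v=x_1$ and $W=e_1$ outside a compact subset of $(-1,1)^n$;
\item[(2)] $v=\Lambda x_1$ and $W=\Lambda^{s-1}e_1$ on the inner box $\prod_{i=1}^n[-c_0/\mu_i,c_0/\mu_i]$;
\item[(3)] $|v-x_1|\le C$, $\ |Dv|\ge\frac12$, $\ |W|\ge\frac12$, and $|Dv|+|D^2v|+|W|+|DW|\le\Lambda^C$;
\item[(4)] in case (i), $Dv>0$ and $W>0$; in case (ii), $\big|\frac W{|W|}-\frac{Dv}{|Dv|}\big|\le\frac12$.
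\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty((-1,1)^n)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]^n$. Fix a smooth odd function $S$ with $0\le S'\le1$, $S(y)=y$ for $|y|\le1$, and $S'(y)=0$ for $|y|\ge2$. For $\mu\ge1$ put $S_\mu(y)=c_0S((\mu-1)y/c_0)$. Then
\[
|S_\mu|\le2c_0,\qquad S_\mu'\ge0,\qquad S_\mu(y)=(\mu-1)y\quad\text{for }|y|\le c_0/\mu .
\]
Below, $O(c_0)$ is uniform in $\Lambda$.

In case (i) put
\[
\phi=\frac{x_1^2}2+t+\chi(x_1,t)\Big(\int_0^{x_1}S_{\mu_1}(y)\,dy+S_{\mu_2}(t)\Big),\qquad v=\partial_{x_1}\phi,\qquad W=\partial_t\phi .
\]
Then $\partial_tv=\partial_{x_1}W$, and
\[
Dv=1+\chi S_{\mu_1}'(x_1)+O(c_0),\qquad W=1+\chi S_{\mu_2}'(t)+O(c_0).
\]

In case (ii) put $\Phi^i=x_i+\chi(x)S_{\mu_i}(x_i)$ and $v=\Phi^1$. Define $W$ by $W\cdot\xi=\det(\xi,D\Phi^2,\dots,D\Phi^N)$. Then $\dv W=0$ by the Piola identity. With $d_i=1+\chi S'_{\mu_i}(x_i)\ge1$ we have $D\Phi^i=d_i(e_i+O(c_0))$. Hence
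\[
Dv=d_1\big(e_1+O(c_0)\big),\qquad W=d_2\cdots d_N\big(e_1+O(c_0)\big).
\]

In both cases, (4) and the lower bounds in (3) hold once $c_0$ is fixed small enough. The other assertions are immediate from the formulas.
\end{proof}

\emph{The iteration.} Put
\[
\lambda_k=k!,\qquad r_k=\lambda_k^{-\beta},\qquad\tau_k=\lambda_k^{2-s}r_k^2 .
\]
A \emph{$k$-cell} is a translate of $[-r_k,r_k]\times[-\tau_k,\tau_k]$ in case (i), and of $[-r_k,r_k]^N$ in case (ii). For $k\ge k_0$, with $k_0$ large, we construct smooth $u_k,G_k$ with $\partial_tu_k=\dv G_k$, and a finite disjoint union $\mathcal K_k$ of $k$-cells. On each of these cells, $u_k-\lambda_kx_1$ will be constant and $G_k=\lambda_k^{s-1}e_1$.

Start with $u_{k_0}=\lambda_{k_0}x_1$, $G_{k_0}=\lambda_{k_0}^{s-1}e_1$, and a single $k_0$-cell inside the domain. Given step $k$, leave $u_k$ and $G_k$ unchanged outside $\mathcal K_k$. On a cell of $\mathcal K_k$ with centre $z_*$, let $\hat z\in[-1,1]^n$ be the centred and rescaled coordinates, and set
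\[
u_{k+1}=u_k(z_*)+\lambda_kr_k\,v(\hat z),\qquad G_{k+1}=\lambda_k^{s-1}W(\hat z),
\]
where $v,W$ come from Lemma \ref{block} with $\Lambda=k+1$. By (1), these functions are smooth. The equation is preserved; in case (i) this is because $\lambda_kr_k/\tau_k=\lambda_k^{s-1}/r_k$. By (2), $u_{k+1}$ and $G_{k+1}$ have the required form on the image of the inner box.

In the coordinates $\hat z$, a $(k+1)$-cell has spatial half-sides $\Lambda^{-\beta}$. In case (i) its temporal half-side is $\Lambda^{2-s-2\beta}$. By \eqref{par}, each half-side divided by the corresponding $c_0/\mu_i$ tends to $0$ as $\Lambda\to\infty$. So, for $k_0$ large, we can fill at least half of each inner box with disjoint $(k+1)$-cells. These cells form $\mathcal K_{k+1}$. Thus
\[
\tfrac12c_0^n(k+1)^{-s}\le|\mathcal K_{k+1}|/|\mathcal K_k|\le c_0^n(k+1)^{-s}.
\]
Consequently, for some $C_0>1$,
\begin{equation}\label{vol}
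C_0^{-k}\le\lambda_k^s|\mathcal K_k|\le C_02^{-k},\qquad|\mathcal K_k\setminus\mathcal K_{k+1}|\ge\tfrac12|\mathcal K_k| .
\end{equation}
By (3), the following bounds hold on $\mathcal K_k$, with $C$ independent of $k$ and $k_0$:
\begin{equation}\label{bds}
\frac12\le\frac{|Du_{k+1}|}{\lambda_k}\le k^C,\qquad\frac12\le\frac{|G_{k+1}|}{\lambda_k^{s-1}}\le k^C,\qquad
\frac{|D^2u_{k+1}|}{\lambda_k}+\frac{|DG_{k+1}|}{\lambda_k^{s-1}}\le\frac{k^C}{r_k}.
\end{equation}

\emph{The solution.} We have $|u_{k+1}-u_k|\le C\lambda_kr_k$ and $|D(u_{k+1}-u_k)|\le2k^C\lambda_k$. So the $C^{0,\gamma}$ norm in $x$ of $u_{k+1}-u_k$ is at most $Ck^C\lambda_k^{1-\beta(1-\gamma)}$, uniformly in $t$. This is summable by \eqref{par}. Hence $u_k$ converges uniformly to a continuous function $u$ that satisfies \eqref{hol}.

By \eqref{vol} and \eqref{bds}, $Du_k\to Du$ and $G_k\to G$ in $L^1_\loc$ for some $G$. Thus $\partial_tu=\dv G$. Outside $\mathcal K_{k+1}$ we have $u=u_{k+1}$ and $G=G_{k+1}$, and $\bigcap_k\mathcal K_k$ is a null set.

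\emph{The coefficient.} Since $s>p$, \eqref{bds} shows that $|Du_k|^{p-1}\le\frac12|G_k|$ everywhere and for all $k\ge k_0$, provided $k_0$ is large. Therefore
\[
a_k=\frac{|G_k|-|Du_k|^{p-1}}{|Du_k|^{q-1}}
\]
is smooth and positive. The function $a_{k_0}$ is constant, and $a_{k+1}=a_k$ outside $\mathcal K_k$. On $\mathcal K_k$, \eqref{bds} gives, with a larger $C$,
\[
k^{-C}\lambda_k^{s-q}\le a_{k+1}\le k^C\lambda_k^{s-q},\qquad\big|D\big(a_{k+1}^{1/\kappa}\big)\big|\le k^C\lambda_k^{\beta-(q-s)/\kappa}.
\]
By \eqref{par}, the last quantity is bounded in $k$. So $a_k$ converges uniformly to a bounded continuous $a\ge0$, and $a^{1/\kappa}$ is Lipschitz in $x$ uniformly in $t$. Almost everywhere,
\[
|G|=|Du|^{p-1}+a|Du|^{q-1},\qquad H(z,|Du|)=|G||Du| .
\]
In case (i), $G$ and $Du$ are positive by (4), so $u$ solves \eqref{model}. In case (ii) put
\[
\mathbf M=I+\Big(\frac G{|G|}-\frac{Du}{|Du|}\Big)\otimes\frac{Du}{|Du|},
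\]
with $\mathbf M=I$ on $\bigcap_k\mathcal K_k$. Then $|\mathbf M-I|\le1/2$ by (4), and $A(x,Du)=G$. This field satisfies \eqref{str} with $f=0$, $\nu=1/2$ and $L=3/2$.

\emph{Failure of higher integrability.} On $\mathcal K_k\setminus\mathcal K_{k+1}$, \eqref{bds} gives $\frac14\lambda_k^s\le H(z,|Du|)\le k^{2C}\lambda_k^s$. By \eqref{vol},
\[
\int_{\mathcal K_{k_0}}H(z,|Du|)\le C_0\sum_kk^{2C}2^{-k}<\infty,
\]
so $u$ is a weak solution. On the other hand, for every $\eps>0$,
\[
\int_{\mathcal K_k\setminus\mathcal K_{k+1}}H(z,|Du|)^{1+\eps}\ge\tfrac12\,4^{-1-\eps}\,C_0^{-k}\,(k!)^{s\eps}\longrightarrow\infty\qquad\text{as }k\to\infty .
\]
This proves Theorem \ref{T2}.\qed

\begin{thebibliography}{99}

\bibitem{BDS} A.~Kh. Balci, L. Diening, M. Surnachev, \emph{New examples on Lavrentiev gap using fractals}, Calc. Var. Partial Differential Equations 59 (2020).

\bibitem{BCM} P. Baroni, M. Colombo, G. Mingione, \emph{Regularity for general functionals with double phase}, Calc. Var. Partial Differential Equations 57 (2018).

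\bibitem{BDGL} V. B\"ogelein, F. Duzaar, U. Gianazza, N. Liao, \emph{Regularity theory for sub-critical $p$-parabolic systems with measurable coefficients}, arXiv:2601.08466.

\bibitem{BCFM} M. Borowski, I. Chlebicka, F. De Filippis, B. Miasojedow, \emph{Absence and presence of Lavrentiev's phenomenon for double phase functionals upon every choice of exponents}, Calc. Var. Partial Differential Equations 63 (2024).

\bibitem{BGS} M. Bul\'\i\v cek, P. Gwiazda, J. Skrzeczkowski, \emph{Parabolic equations in Musielak--Orlicz spaces with discontinuous in time $N$-function}, arXiv:1911.10826.

\bibitem{CGK} I. Chlebicka, P. Garain, W. Kim, \emph{Gradient higher integrability of bounded solutions to parabolic double-phase systems}, arXiv:2512.11294.

\bibitem{DiB} E. DiBenedetto, \emph{Degenerate Parabolic Equations}, Springer, 1993.

\bibitem{DSSV} L. Diening, S. Schwarzacher, B. Stroffolini, A. Verde, \emph{Parabolic Lipschitz truncation and caloric approximation}, Calc. Var. Partial Differential Equations 56 (2017).

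\bibitem{F} D. Faraco, \emph{Milton's conjecture on the regularity of solutions to isotropic equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 20 (2003).

\bibitem{FMM} I. Fonseca, J. Mal\'y, G. Mingione, \emph{Scalar minimizers with fractal singular sets}, Arch. Ration. Mech. Anal. 172 (2004).

\bibitem{HO} P. H\"ast\"o, J. Ok, \emph{Higher integrability for parabolic PDEs with generalized Orlicz growth}, arXiv:2511.19758.

\bibitem{KO1} B. Kim, J. Oh, \emph{Bounded solutions and interpolative gap bounds for degenerate parabolic double phase problems}, arXiv:2511.13454.

\bibitem{KO2} B. Kim, J. Oh, \emph{Interpolative refinement of gap bound conditions for singular parabolic double phase problems}, arXiv:2601.01571.

\bibitem{KOS} B. Kim, J. Oh, A. Sen, \emph{Gradient higher integrability for a general class of degenerate parabolic double phase systems}, arXiv:2611.08291.

\bibitem{KKM} W. Kim, J. Kinnunen, K. Moring, \emph{Gradient higher integrability for degenerate parabolic double-phase systems}, Arch. Ration. Mech. Anal. 247 (2023); arXiv:2207.06807.

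\bibitem{KS} W. Kim, L. S\"arki\"o, \emph{Gradient higher integrability for singular parabolic double-phase systems}, arXiv:2310.07386.

\bibitem{KL1} J. Kinnunen, J.~L. Lewis, \emph{Higher integrability for parabolic systems of $p$-Laplacian type}, Duke Math. J. 102 (2000).

\bibitem{KL2} J. Kinnunen, J.~L. Lewis, \emph{Very weak solutions of parabolic systems of $p$-Laplacian type}, Ark. Mat. 40 (2002).

\bibitem{O1} J. Oh, \emph{The H\"older interpolative gap bound for degenerate parabolic double phase problems}, arXiv:2609.29010.

\bibitem{O2} J. Oh, \emph{Gradient regularity without gap conditions for parabolic double phase systems with coefficients depending only on time}, arXiv:2611.13529.

\bibitem{SS} A. Sen, J. Siltakoski, \emph{Higher integrability for parabolic double phase equations with an improved gap bound}, arXiv:2606.10590.

\end{thebibliography}
\end{document}
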